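\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\Qed}{\hfill$\square$\medskip}

\title{A Short Proof of the Stability Criterion for a Single Transition Layer in Mass-Conserving Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda and Kuwamura proved that a mass-conserving reaction-diffusion system with bistable nonlinearity has stationary solutions with one internal transition layer, and that one sign decides their stability. A short, self-contained proof of this theorem is given, including the asymptotic formula for the critical eigenvalue. Matched expansions and the Evans function are replaced by a compactness lemma for a scalar equation and a deformation of the linearized operator to triangular form.
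\end{abstract}

\noindent
Key words: mass conservation, transition layer, stability, compactness, homotopy

\section{Introduction}

Two species that convert into each other and diffuse at very different rates can form a sharp stationary interface. A standard model is
\begin{equation}\label{rd}
\left\{
\begin{array}{ll}
u_t=\ep^2u_{xx}+f(u,v),\quad v_t=Dv_{xx}-f(u,v), & t>0,\ 0<x<1,\\[1ex]
u_x=v_x=0, & t>0,\ x=0,1,
\end{array}
\right.
\end{equation}
where $D>0$ is fixed, $\ep>0$ is small, and $f$ is of class $C^2$. The total mass
\begin{equation}\label{mass}
\xi=\int_0^1(u+v)\,dx
\end{equation}
does not change in time. Mori, Jilkine and Edelstein-Keshet \cite{MJE1,MJE2} used \eqref{rd} to explain cell polarization by wave-pinning, and found stable layered states by formal and numerical arguments. We work under the hypotheses of \cite{IK,KTI}.

\medskip
\noindent
{\bf Assumption}.
(A1) For $v$ in an open interval $I$, the function $f(\cdot,v)$ has precisely three zeros $h^-(v)<h^0(v)<h^+(v)$, with $f_u(h^\pm(v),v)<0<f_u(h^0(v),v)$.

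\noindent
(A2) For some $v^*\in I$, the function $J(v):=\int_{h^-(v)}^{h^+(v)}f(u,v)\,du$ satisfies
\[
J(v^*)=0,\qquad J'(v^*)=\int_{h^-(v^*)}^{h^+(v^*)}f_v(u,v^*)\,du\neq0 .
\]
(A3) $f_u(h^\pm(v),v)<f_v(h^\pm(v),v)$ for $v\in I$.

\noindent
(A4) $h^-(v^*)+v^*<\xi<h^+(v^*)+v^*$.

\medskip
We abbreviate $h^\pm(v^*)$ to $h^\pm$, and set
\[
x^*:=\frac{h^++v^*-\xi}{h^+-h^-}\in(0,1),\qquad
U^*(x):=\left\{\begin{array}{ll}h^- & (0\le x\le x^*),\\ h^+ & (x^*<x\le1).\end{array}\right.
\]
As in \cite{IK}, stability refers to the linearization on perturbations of zero total mass. A stationary solution is \emph{stable} if all eigenvalues have negative real part, and \emph{unstable} if some eigenvalue has positive real part.

Kuwamura, Teramoto and Ikeda \cite{KTI} constructed stationary solutions close to $(U^*,v^*)$ by matched expansions. Using the SLEP method of Nishiura and Fujii \cite{NF}, they proved stability for $J'(v^*)>0$. They determined how a critical eigenvalue must behave, but not that one exists, so the case $J'(v^*)<0$ remained open. Ikeda and Kuwamura \cite{IK} settled it by expanding the Evans function of a four-dimensional system in three regimes of the spectral parameter. More recently, He, Liu and Ye \cite{HLY} constructed radial layers in a ball. Ikeda, Kuwamura and Teramoto \cite{IKT} treated the shadow system $D=\infty$ without the Evans function, while referring to \cite{IK} for finite $D$.

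The purpose of this paper is to give a short proof of the main theorem of \cite{IK}, which reads as follows.

\begin{theo}\label{main}
Assume (A1)--(A4). For all small $\ep>0$, \eqref{rd} has a stationary solution $(u,v)(x;\ep)$ of mass $\xi$ such that, as $\ep\to0$, $u\to U^*$ locally uniformly on $[0,1]\setminus\{x^*\}$ and $v\to v^*$ uniformly on $[0,1]$. This solution is stable if $J'(v^*)>0$ and unstable if $J'(v^*)<0$.
\end{theo}

\begin{remark}\rm
These solutions jump up from $h^-$ to $h^+$. The reflection $x\mapsto1-x$ preserves the equations, the mass and the spectrum, so the same statement holds for jump-down solutions.
\end{remark}

Theorems \ref{exist} and \ref{stab} give the quantitative form of this result, corresponding to \cite[Theorems 2.1 and 3.2]{IK}. Two observations shorten the proof. First, with a suitable normalization of the eigenfunctions, one passage to the limit treats all relevant eigenvalues at once, and it needs the stationary solution only up to an error $o(1)$. Second, (A3) survives when the coupling coefficient $f_v$ is multiplied by $\theta\in[0,1]$. At $\theta=0$ the problem is triangular, so the critical eigenvalue is obtained by counting and need not be constructed.

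Several ingredients come from earlier work. The reduction of the stationary problem to one equation is used in \cite{KTI}, and the corresponding change of variables in the eigenvalue problem is customary for mass-conserving systems; see, e.g., \cite{LMS}. Proving uniform invertibility by contradiction and rescaling follows Magnus \cite{M} and Omel'chenko and Recke \cite{OR}. The concentration of the critical eigenfunction to a Dirac mass is the basic idea of \cite{NF}, and (A3) serves to exclude eigenvalues of order one already in \cite{IK,KTI}. No result of these papers is used in the proofs.

The paper is arranged as follows. Section \ref{S2} states the scalar lemma and derives the existence of the layer from it. Section \ref{S3} applies the same lemma to the eigenvalue problem. The lemma is proved in the appendix.

\section{Existence of single transition layer solutions}\label{S2}

Throughout this section we assume (A1), (A2) and (A4). Put $\delta:=\ep^2/D$. Adding the two stationary equations shows that $v+\delta u$ is constant. Hence the stationary solutions of \eqref{rd} are exactly the pairs $(u,v)$ with
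\begin{equation}\label{stat}
\ep^2u_{xx}+f(u,v)=0,\qquad v=v^*+c-\delta u,\qquad u_x(0)=u_x(1)=0
\end{equation}
for some $c\in\R$. After the preparations in Section \ref{S21}, we solve \eqref{stat} with a prescribed layer position in Section \ref{S22}, and adjust this position to the mass in Section \ref{S23}.

We write $\|\cdot\|$ for the maximum norm on $[0,1]$, and $\|p\|_\ep:=\|p\|+\ep\|p_x\|+\ep^2\|p_{xx}\|$. For $\ep\le1/2$, Taylor's formula gives
\begin{equation}\label{interp}
\ep\|p_x\|\le2\|p\|+\ep^2\|p_{xx}\|.
\end{equation}
The letters $C$ and $\gamma$ stand for positive constants independent of $\ep$, and a dot denotes $d/dz$.

\subsection{The layer profile and a scalar lemma}\label{S21}

By (A1) and $J(v^*)=0$, the function $G(u):=-2\int_{h^-}^uf(\eta,v^*)\,d\eta$ is positive on $(h^-,h^+)$ and has nondegenerate double zeros at $h^\pm$. Fix $\alpha\in(h^-,h^+)$, and let $W$ solve $\dot W=\sqrt{G(W)}$, $W(0)=\alpha$. Then
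\[
\ddot W+f(W,v^*)=0,\qquad \dot W>0,\qquad W(\pm\infty)=h^\pm .
\]
Since $\dot W$ is comparable to $(W-h^-)(h^+-W)$, the convergence to $h^\pm$ is exponential, and $|\ddot W|\le C\dot W\le Ce^{-\gamma|z|}$. Moreover,
\begin{equation}\label{Wid}
\dddot W+f_u(W,v^*)\dot W=0,\qquad \int_\R f_v(W,v^*)\dot W\,dz=J'(v^*).
\end{equation}
We put $W_{\ep,s}(x):=W((x-s)/\ep)$ and $\dot W_{\ep,s}(x):=\dot W((x-s)/\ep)$. Along a sequence $(\ep_n,s_n)$, these functions are denoted by $W_n$ and $\dot W_n$.

\begin{lemma}\label{key}
Let $\ep_n\to0$, let $s_n$ stay in a compact subset of $(0,1)$, and let $\lambda_n\to\lambda\in\C$ with $\re\lambda\ge0$. Let $a_n\in C[0,1]$ satisfy $\|a_n-f_u(W_n,v^*)\|\to0$. Suppose that $p_n\in C^2([0,1];\C)$ solves
\[
\ep_n^2p_{n,xx}+(a_n-\lambda_n)p_n=g_n
\]
under the homogeneous Neumann or Dirichlet boundary condition.
\begin{description}
\item[(i)] For large $n$ and all $x\in[0,1]$, \ $|p_n(x)|\le C\big(\|g_n\|+\|p_n\|e^{-\gamma|x-s_n|/\ep_n}\big)$.
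\item[(ii)] If $\|p_n\|$ is bounded and $\|g_n\|\to0$, then $\|p_n-t\dot W_n\|\to0$ along a subsequence, for some $t\in\C$ with $\lambda t=0$.
\end{description}
\end{lemma}

The proof, given in the appendix, uses the maximum principle and the positivity of $\dot W$.

\subsection{Solutions with a prescribed layer position}\label{S22}

Fix a compact interval $K\subset(0,1)$ with $x^*$ in its interior. Let $X$ be the space of real $p\in C^2[0,1]$ with $p_x(0)=p_x(1)=0$, normed by $\|\cdot\|_\ep$. For $s\in K$, define $T:X\times\R\to C[0,1]\times\R$ by
\[
T(p,c):=\big(\ep^2p_{xx}+f_u(W_{\ep,s},v^*)p+f_v(W_{\ep,s},v^*)c,\ \ p(s)\big).
\]

\begin{lemma}\label{inv}
For small $\ep$ and all $s\in K$, the operator $T$ is invertible and its inverse is uniformly bounded.
\end{lemma}

\Proof
$T$ is a compact perturbation of the isomorphism $(p,c)\mapsto(\ep^2p_{xx}-p,c)$. By the Fredholm alternative, it suffices to bound $(p,c)$ uniformly in terms of $T(p,c)$. By the equation and \eqref{interp}, it is enough to bound $\|p\|+|c|$.

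If this fails, there are $\ep_n\to0$, $s_n\in K$ and $(p_n,c_n)$ with $\|p_n\|+|c_n|=1$ and $T(p_n,c_n)\to0$. Multiply the first component by $\dot W_n/\ep_n$, which is bounded in $L^1$, and integrate by parts twice. The boundary terms tend to zero, so \eqref{Wid} gives $c_n(J'(v^*)+o(1))=o(1)$. Hence $c_n\to0$. Lemma \ref{key}(ii) now yields $\|p_n-t\dot W_n\|\to0$ along a subsequence, and $p_n(s_n)\to0$ forces $t=0$. This contradicts $\|p_n\|+|c_n|=1$. \Qed

\begin{prop}\label{pinned}
For small $\ep$ and each $s\in K$, \eqref{stat} has a solution $(u,c)\in X\times\R$, continuous in $s$, such that $u(s)=\alpha$ and $\|u-W_{\ep,s}\|_\ep+|c|\le C\ep^2$.
\end{prop}

\Proof
Subtract from $W_{\ep,s}$ the quadratic polynomial that vanishes at $s$ and has the same slopes as $W_{\ep,s}$ at $0$ and $1$. This polynomial is exponentially small, and the result $U$ belongs to $X$ and satisfies $U(s)=\alpha$. For $y=(p,c)\in X\times\R$, put
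\[
F(y):=\big(\ep^2(U+p)_{xx}+f(U+p,\ v^*+c-\delta(U+p)),\ \ p(s)\big).
\]
Then $F(0)=O(\ep^2)$, and $F'(y)-T=O(\ep^2+\|p\|_\ep+|c|)$ in operator norm for small $y$. By Lemma \ref{inv}, the map $y\mapsto y-T^{-1}F(y)$ has Lipschitz constant at most $1/2$ on a ball about $0$ of radius independent of $\ep$ and $s$, and it moves $0$ by $O(\ep^2)$. It therefore has a fixed point $y=O(\ep^2)$. The map depends continuously on $s$, and hence so does $y$. We take $u=U+p$. \Qed

\subsection{Determination of the layer position}\label{S23}

The solution of Proposition \ref{pinned} satisfies, uniformly in $s\in K$,
\[
\int_0^1(u+v)\,dx-\xi=v^*+\int_0^1W_{\ep,s}\,dx-\xi+O(\ep^2)=(h^+-h^-)(x^*+\ep x_1-s)+O(\ep^2),
\]
where
\[
x_1:=\frac1{h^+-h^-}\left\{\int_{-\infty}^0(W-h^-)\,dz+\int_0^\infty(W-h^+)\,dz\right\}.
\]
The left-hand side is continuous in $s$ and has opposite signs at the ends of $K$. It thus vanishes at some $s=x^*(\ep)$. Since $v-v^*+\delta W_{\ep,s}=c-\delta(u-W_{\ep,s})$, we have proved the following.

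\begin{theo}\label{exist}
Assume (A1), (A2) and (A4). For all small $\ep>0$, \eqref{rd} has a stationary solution $(u,v)(x;\ep)$ of mass $\xi$ with $u(x^*(\ep);\ep)=\alpha$, where $x^*(\ep)=x^*+\ep x_1+O(\ep^2)$. It satisfies
\[
\big\|u-W_{\ep,x^*(\ep)}\big\|_\ep+\big\|v-v^*+\delta W_{\ep,x^*(\ep)}\big\|_{C^2[0,1]}=O(\ep^2).
\]
\end{theo}

\begin{remark}\rm
To the left of the layer, in the variable $\zeta=(x-x^*(\ep))/(\ep x^*(\ep))$, we have
\[
W_{\ep,x^*(\ep)}(x)=W(x^*\zeta)+\ep x_1\zeta\dot W(x^*\zeta)+O(\ep^2),
\]
and a similar formula holds to the right. These are the two terms of the approximation in \cite[Theorem 2.1]{IK}, where the error is $o(\ep)$.
\end{remark}

\section{Stability analysis of the transition layer solutions}\label{S3}

We now assume (A1)--(A4). Let $(u,v)(x;\ep)$ be any family of stationary solutions such that
\begin{equation}\label{H}
\|u-W_{\ep,s_\ep}\|+\|v-v^*\|\to0\quad\mbox{for some }s_\ep\to x^*\quad(\ep\to0).
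\end{equation}
This covers the solutions of Theorem \ref{exist}, as well as those constructed in \cite{IK,KTI}. The linearized eigenvalue problem is
\begin{equation}\label{evp}
\left\{
\begin{array}{l}
\ep^2p_{xx}+f_u^\ep p+f_v^\ep q=\lambda p,\qquad Dq_{xx}-f_u^\ep p-f_v^\ep q=\lambda q,\\[1ex]
p_x=q_x=0\ \mbox{ at }x=0,1,\qquad \int_0^1(p+q)\,dx=0,
\end{array}
\right.
\end{equation}
where $f_u^\ep$ and $f_v^\ep$ are evaluated at $(u,v)(x;\ep)$. We write $f_u^*(x):=f_u(U^*(x),v^*)$ and $f_v^*(x):=f_v(U^*(x),v^*)$. By (A1) and (A3),
\begin{equation}\label{sign}
f_u^*<0,\qquad (f_u^*-f_v^*)/f_u^*>0 .
\end{equation}

\subsection{A deformation of the linearized operator}

Put $a:=f_u^\ep-\delta f_v^\ep$ and $b:=f_v^\ep$. By \eqref{H}, the coefficient $a$ meets the hypothesis of Lemma \ref{key} along every sequence $\ep_n\to0$. On the space
\[
H:=\Big\{(p,q)\in L^2((0,1);\C)^2\ \Big|\ \int_0^1(p+q)\,dx=0\Big\}
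\]
we consider, under the Neumann condition, the operators
\[
\cL^\ep_\theta\begin{bmatrix}p\\q\end{bmatrix}:=\begin{bmatrix}\ep^2p_{xx}\\Dq_{xx}\end{bmatrix}+\big\{ap+\theta b(q+\delta p)\big\}\begin{bmatrix}1\\-1\end{bmatrix},\qquad0\le\theta\le1 .
\]
Problem \eqref{evp} is the eigenvalue problem for $\cL^\ep_1$. The first term is self-adjoint and nonpositive on $H$, with compact resolvent. The second is bounded on $H$ by a constant $M$ independent of $\ep$ and $\theta$. Thus the spectrum consists of eigenvalues of finite multiplicity, all within distance $M$ of $(-\infty,0]$. The eigenfunctions are of class $C^2$.

We shall use $\phi:=\ep u_x$ as a test function. Differentiating \eqref{stat} gives
\begin{equation}\label{phi}
\ep^2\phi_{xx}+a\phi=0,\qquad\phi(0)=\phi(1)=0 .
\end{equation}
By \eqref{H}, both $u-W_{\ep,s_\ep}$ and $\ep^2(u-W_{\ep,s_\ep})_{xx}=f(W_{\ep,s_\ep},v^*)-f(u,v)$ tend to zero uniformly. Hence \eqref{interp} and Lemma \ref{key}(i) show that
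\begin{equation}\label{phiest}
\|\phi-\dot W_{\ep,s_\ep}\|\to0,\qquad|\phi(x)|\le Ce^{-\gamma|x-s_\ep|/\ep}.
\end{equation}

\subsection{Limits of eigenvalues}

\begin{prop}\label{limit}
Let $\ep_n\to0$ and $\theta_n\to\theta$. If $\lambda_n$ is an eigenvalue of $\cL^{\ep_n}_{\theta_n}$ and $\liminf\re\lambda_n\ge0$, then
\[
\frac{\lambda_n}{\ep_n}\ \to\ \kappa(\theta):=-\frac{\theta\,(h^+-h^-)\,J'(v^*)}{\displaystyle\int_\R\dot W^2dz\int_0^1\big(1-\theta f_v^*/f_u^*\big)\,dx}.
\]
\end{prop}

\Proof
It suffices to show that every subsequence has a further subsequence with this limit, so we pass to subsequences freely. The $\lambda_n$ are bounded, and we may assume $\lambda_n\to\lambda$ with $\re\lambda\ge0$. A subscript $n$ indicates $\ep=\ep_n$, and $z=(x-s_n)/\ep_n$.

\smallskip
\emph{Step 1: compactness.}
For an eigenfunction $(p_n,q_n)$, put $r_n:=q_n+\delta_np_n$ and $w_n:=p_n+q_n=(1-\delta_n)p_n+r_n$. The first equation and the sum of the two equations read
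\begin{gather}
\ep_n^2p_{n,xx}+(a_n-\lambda_n)p_n=-\theta_nb_nr_n,\label{peq}\\
Dr_{n,xx}=\lambda_nw_n,\label{req}
\end{gather}
with the Neumann condition. We normalize by $\ep_n\|p_n\|+\|r_n\|=1$. Lemma \ref{key}(i) gives
\begin{equation}\label{pest}
|p_n|\le C\big(1+\ep_n^{-1}e^{-\gamma|z|}\big).
\end{equation}
In particular $p_n$ and $w_n$ are bounded in $L^1$, so $\|r_{n,x}\|\le C|\lambda_n|$ by \eqref{req}. By the Arzel\`a--Ascoli theorem, and by Lemma \ref{key}(ii) applied to $\ep_np_n$, there are $r\in C[0,1]$ and $t\in\C$ with
\begin{equation}\label{conv}
\|r_n-r\|\to0,\qquad\|\ep_np_n-t\dot W_n\|\to0,\qquad\lambda t=0 .
\end{equation}
The normalization gives $|t|\max\dot W+\|r\|=1$, so $t$ and $r$ are not both zero.

\smallskip
\emph{Step 2: the limit of $w_n$.}
We claim that, for every $\psi\in C[0,1]$,
\begin{equation}\label{weak}
\int_0^1w_n\psi\,dx\to t(h^+-h^-)\psi(x^*)+\int_0^1mr\psi\,dx,\qquad m:=1+\frac{\theta f_v^*}{\lambda-f_u^*}.
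\end{equation}
Split $p_n$ into its restrictions to $|z|\le\ep_n^{-1/2}$ and $|z|>\ep_n^{-1/2}$. On the first set, \eqref{pest} gives $|\ep_np_n|\le C/(1+z^2)$. By \eqref{conv} and dominated convergence in $z$, this part contributes $t\psi(x^*)\int_\R\dot Wdz$, which is the first term in \eqref{weak}.

The second restriction is bounded by \eqref{pest}, so we may assume that it has a weak$^*$ limit $p_\infty$ in $L^\infty$. Testing \eqref{peq} with smooth functions compactly supported in $(0,1)\setminus\{x^*\}$ gives $(f_u^*-\lambda)p_\infty=-\theta f_v^*r$. Hence $p_\infty+r=mr$, and \eqref{weak} follows.

\smallskip
\emph{Step 3: $\lambda=0$.}
Since $\re\lambda\ge0>f_u^*$, the function $\tau:=\theta\re\{f_u^*/(f_u^*-\lambda)\}$ takes values in $[0,1]$. Therefore, by \eqref{sign},
\[
\re m=(1-\tau)+\tau\,(f_u^*-f_v^*)/f_u^*>0 .
\]
Suppose that $\lambda\ne0$. Then $t=0$, and so $r\not\equiv0$. Using \eqref{weak}, and multiplying \eqref{req} by $\overline{r_n}$, we obtain
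\[
\int_0^1m|r|^2dx=\lim\int_0^1w_n\overline{r_n}\,dx=-\lim\frac D{\lambda_n}\int_0^1|r_{n,x}|^2dx .
\]
The left-hand side has positive real part, and the right-hand side does not. Thus $\lambda=0$.

It follows that $\|r_{n,x}\|\to0$, so $r$ is constant. Taking $\psi=1$ in \eqref{weak} and using $\int_0^1w_ndx=0$, we find
\begin{equation}\label{bal}
t(h^+-h^-)+r\int_0^1m\,dx=0,\qquad m=1-\theta f_v^*/f_u^*>0 .
\end{equation}
In particular $t\ne0$, since otherwise $r=0$ as well.

\smallskip
\emph{Step 4: the rate.}
Multiply \eqref{peq} by $u_{n,x}=\phi_n/\ep_n$ and integrate by parts twice. By \eqref{phi} and $\ep_n^2u_{n,xx}=-f(u_n,v_n)$,
\[
\frac{\lambda_n}{\ep_n}\int(\ep_np_n)\phi_n\,dz=\theta_n\int b_nr_n\phi_n\,dz+\Big[f(u_n,v_n)\,p_n\Big]_{x=0}^{x=1},
\]
where the integrals extend over the image of $[0,1]$. At $x=0,1$, the values of $p_n$ are bounded by \eqref{pest}, and $f(u_n,v_n)\to0$ by \eqref{H}. So the last term tends to zero. By \eqref{phiest}, \eqref{conv} and \eqref{Wid}, the two integrals tend to $t\int_\R\dot W^2dz\ne0$ and $rJ'(v^*)$, respectively. Hence
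\[
\frac{\lambda_n}{\ep_n}\to\frac rt\cdot\frac{\theta J'(v^*)}{\int_\R\dot W^2dz},
\]
and this equals $\kappa(\theta)$ by \eqref{bal}. \Qed

\subsection{Distribution of eigenvalues of \eqref{evp}}

It remains to count the eigenvalues. We begin at $\theta=0$.

\begin{lemma}\label{zero}
There is $d_0>0$ such that, for each $d\in(0,d_0]$ and all small $\ep$, the operator $\cL_0^\ep$ has exactly one eigenvalue in $\re\lambda\ge-d$, counted with algebraic multiplicity.
\end{lemma}

\Proof
Let $\mu_1\ge\mu_2\ge\cdots$ be the Neumann eigenvalues of the self-adjoint operator $A:=\ep^2d^2/dx^2+a$. By \eqref{phi}, $\int_0^1(a\phi^2-\ep^2\phi_x^2)\,dx=0$, and $\phi\not\equiv0$. The Rayleigh principle gives $0\le\mu_1\le\|a\|$.

We claim that $\limsup_{\ep\to0}\mu_2<0$. Otherwise $\mu_1$ and $\mu_2$ have nonnegative limits along some sequence $\ep_n\to0$. Take corresponding real orthogonal eigenfunctions $\psi_{1,n},\psi_{2,n}$ of maximum norm one. By Lemma \ref{key}, $|\psi_{j,n}|\le Ce^{-\gamma|z|}$, and along a subsequence $\|\psi_{j,n}-t_j\dot W_n\|\to0$ with $t_j\ne0$. This leads to the contradiction
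\[
0=\ep_n^{-1}\int_0^1\psi_{1,n}\psi_{2,n}\,dx\to t_1t_2\int_\R\dot W^2dz\ne0 .
\]
Choose $d_0\in(0,D\pi^2)$ with $\limsup\mu_2<-d_0$.

The map $(p,q)\mapsto(p,\tilde q)$, $\tilde q:=q-\int_0^1q\,dx$, identifies $H$ with $L^2\times L^2_0$, where $L^2_0$ consists of the functions of mean zero. In these coordinates $\cL^\ep_0$ is triangular:
\[
(p,\tilde q)\mapsto\Big(Ap,\ \ D\tilde q_{xx}-ap+\int_0^1ap\,dx\Big).
\]
The Neumann operator $Dd^2/dx^2$ on $L^2_0$ has its spectrum in $(-\infty,-D\pi^2]$. So in $\re\lambda\ge-d$ the eigenvalues of $\cL_0^\ep$ and of $A$ coincide, with their multiplicities, and the only one is $\mu_1$. \Qed

By Proposition \ref{limit}, there are $d\in(0,d_0]$ and $C_0>0$ such that, for all small $\ep$ and all $\theta\in[0,1]$,
\begin{equation}\label{gap}
\mbox{every eigenvalue of $\cL^\ep_\theta$ with $\re\lambda\ge-d$ satisfies $|\lambda|\le C_0\ep$.}
\end{equation}
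Indeed, otherwise there would be $\ep_n\to0$, a convergent sequence $\theta_n$, and eigenvalues with $\liminf\re\lambda_n\ge0$ and $|\lambda_n|/\ep_n\to\infty$.

Fix a small $\ep<d/C_0$. By \eqref{gap}, the circle $|\lambda|=d$ meets the spectrum of no $\cL^\ep_\theta$, and it encloses exactly the eigenvalues with $\re\lambda\ge-d$. Their total algebraic multiplicity is the rank of the Riesz projection
\[
\frac1{2\pi i}\oint_{|\lambda|=d}(\lambda-\cL^\ep_\theta)^{-1}d\lambda .
\]
Since $\cL^\ep_\theta-\cL^\ep_0$ is $\theta$ times a bounded operator, this projection is norm continuous in $\theta$. A norm continuous family of projections on $[0,1]$ has constant rank \cite[Chapters I and IV]{K}. By Lemma \ref{zero}, the rank is one.

Thus $\cL_1^\ep$ has exactly one eigenvalue in $\re\lambda\ge-d$. It is real, because the spectrum is symmetric under complex conjugation. It tends to zero by \eqref{gap}, so Proposition \ref{limit} applies to it with $\theta=1$. In view of \eqref{sign}, we arrive at the following result, which together with Theorem \ref{exist} proves Theorem \ref{main}.

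\begin{theo}\label{stab}
Assume (A1)--(A4), and let $(u,v)(x;\ep)$ be stationary solutions satisfying \eqref{H}. There is $d>0$ such that, for all small $\ep$, problem \eqref{evp} has exactly one eigenvalue $\lambda(\ep)$ with $\re\lambda\ge-d$. It is real and algebraically simple, and
\[
\lambda(\ep)=-\frac{(h^+-h^-)\,J'(v^*)}{\displaystyle\int_\R\dot W^2dz\int_0^1\frac{f_u^*-f_v^*}{f_u^*}\,dx}\ \ep+o(\ep).
\]
In particular, $(u,v)(x;\ep)$ is stable if $J'(v^*)>0$ and unstable if $J'(v^*)<0$.
\end{theo}

\begin{remark}\rm
The formula is that of \cite[Theorem 3.2]{IK}, where the eigenvalues are counted in half-planes $\re\lambda>-d'\ep$ with $d'$ fixed. Each of these lies in the half-plane $\re\lambda\ge-d$ once $\ep$ is small.
\end{remark}

\appendix
\section{Proof of Lemma \ref{key}}

(i) Choose $\gamma,R>0$ with $f_u(W(z),v^*)\le-5\gamma^2$ for $|z|\ge R$, and put $\beta:=4\gamma^2$. We take $n$ large and omit it from the notation. Where $|x-s|\ge R\ep$, we have $\re(\lambda_n-a_n)\ge\beta$, so $\rho:=|p|^2$ satisfies
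\[
\ep^2\rho_{xx}\ge2\beta\rho-2\|g\|\sqrt\rho\ge\beta\rho-\|g\|^2/\beta .
\]
Under either boundary condition, $\rho_x(0)=\rho_x(1)=0$. On $[x_R,1]$, where $x_R:=s+R\ep$, the function
\[
\rho^+(x):=\frac{\|g\|^2}{\beta^2}+\|p\|^2\,\frac{\cosh(2\gamma(1-x)/\ep)}{\cosh(2\gamma(1-x_R)/\ep)}
\]
satisfies $\ep^2\rho^+_{xx}=\beta\rho^+-\|g\|^2/\beta$, $\rho^+_x(1)=0$ and $\rho^+(x_R)\ge\rho(x_R)$. The maximum principle gives $\rho\le\rho^+$, and therefore
\[
|p(x)|\le\|g\|/\beta+\sqrt2\,e^{\gamma R}\,\|p\|\,e^{-\gamma|x-s|/\ep}
\]
on $[x_R,1]$. The same argument applies on $[0,s-R\ep]$, and the inequality is trivial for $|x-s|\le R\ep$.

\medskip
\noindent
(ii) Put $P_n(z):=p_n(s_n+\ep_nz)$. By the equation and \eqref{interp}, $P_n$, $\dot P_n$ and $\ddot P_n$ are uniformly bounded. Hence a subsequence converges in $C^2_{\rm loc}(\R)$ to a solution of
\[
\ddot P+f_u(W,v^*)P=\lambda P
\]
with $\dot P$ bounded. By (i), $|P_n(z)|\le o(1)+Ce^{-\gamma|z|}$. Thus $|P(z)|\le Ce^{-\gamma|z|}$, and $P_n-P\to0$ uniformly on the whole domain of $P_n$.

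It remains to identify $P$. By \eqref{Wid}, the quotient $Y:=P/\dot W$ satisfies $\frac d{dz}(\dot W^2\dot Y)=\lambda\dot W^2Y$. Multiply by $\overline Y$ and integrate over $\R$. The boundary term
\[
\dot W^2\dot Y\overline Y=\big(\dot P-P\ddot W/\dot W\big)\overline P
\]
vanishes at $\pm\infty$, because $\dot P$ and $\ddot W/\dot W$ are bounded. We obtain
\[
\int_\R\dot W^2|\dot Y|^2dz+\lambda\int_\R|P|^2dz=0 .
\]
Since $\re\lambda\ge0$, the real part shows that $Y$ is a constant $t$. The identity then gives $\lambda t=0$. \Qed

\end{document}
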